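# Polarized forward-backward asymmetries in $B\to K_1\ell^+\ell^-$ decay from the unpolarized angular distribution

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the nine doubly polarized forward-backward asymmetries of $B\to K_1\ell^+\ell^-$ can be obtained without measuring a lepton spin. For arbitrary complex vector, axial-vector and dipole couplings, they are fixed by the unpolarized angular distribution of $B\to K_1(\to K\pi\pi)\ell^+\ell^-$, outside an explicit degenerate set. The inversion is in closed form and keeps the lepton mass. It uses no form factor values, no mixing angle, and no model of the charm loop or of the $K_1$ decay. It also yields the complex ratio of the vector and axial-vector amplitudes in each helicity. We determine how scalar and tensor couplings limit the method. Seven of the nine asymmetries remain generically determined when $K_1(1270)$ and $K_1(1400)$ overlap with each other and with finitely many arbitrary partial waves of other spin and parity.

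## I. INTRODUCTION

The transition $b\to s\ell^+\ell^-$ first occurs at one loop in the standard model (SM). New physics (NP) can therefore compete with it, by shifting the SM Wilson coefficients or by generating new operators. The lepton spins are sensitive to the Lorentz structure of these operators. Observables involving both spins were proposed in [2] and have been studied for $B\to K^*$ [3], $B\to K_1$ [4] and, recently, $\Lambda_b$ decays [5].

Munir, Ishaq and Ahmed [1] calculated the nine doubly polarized forward-backward asymmetries $\mathcal A^{ij}_{FB}$ of $B\to K_1\ell^+\ell^-$ with general four-fermion interactions and found large NP effects. Two obstacles limit their use. First, the LHC experiments do not measure the spins of the muons. Second, the predictions omit the long-distance charm loop and depend on form factors and on the mixing angle in

$$|K_1(1270)\rangle=\sin\theta_K|K_{1A}\rangle+\cos\theta_K|K_{1B}\rangle,\qquad |K_1(1400)\rangle=\cos\theta_K|K_{1A}\rangle-\sin\theta_K|K_{1B}\rangle .$$

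One may try to infer the spins from unpolarized data. In $B\to K^*(\to K\pi)\ell^+\ell^-$ this is obstructed by four continuous symmetries of the distribution, which persist for massive leptons [6,7]. Two of them mix the lepton chiralities, so the amplitudes can be extracted only after fixing a basis [8]. In $\Lambda_b$ decays, the weak decay of the $\Lambda$ is known to give additional access to the lepton chirality [9].

The $K_1$ has a similar advantage, because the normal to a three-body decay plane is sensitive to the sign of the parent's helicity [10]. This underlies the proposal to measure the photon polarization in $B\to K_1\gamma$ [11], and its calibration with $B\to J/\psi K_1$ [12] or $D\to K_1e\nu$ [13]. The work closest to ours is that of Li, Lü and Wang [14], who gave the massless $B\to K_1(\to K\pi\pi)\ell^+\ell^-$ distribution including this effect. The cascade $K_1\to VP$ was treated in [15]. To our knowledge, the distribution has not been inverted or related to the lepton spins.

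Here we carry out this inversion. Table I gives the outcome for a single $K_1$. Since a recent study indicates a sizable $K_1(1400)$ tail under the $K_1(1270)$ [16], we also treat overlapping resonances.

**TABLE I.** What the unpolarized distribution determines, under the conditions of Sec. IV.

| Couplings present | Asymmetries determined |
|---|---|
| Vector, axial-vector, dipole, any nonlocal term | All nine |
| Also pseudoscalar | All except $NT$ and $TN$, whose exact range is found |
| Also scalar | $LL,NN,TT$ exactly; $LT,TL,LN,NL$ up to a twofold ambiguity |
| Also tensor, massless leptons | Only $LL$ |

Section II sets up the amplitude. Section III derives the asymmetries and the unpolarized distribution. Section IV states and proves the results, and Sec. V concludes.

## II. THEORETICAL FORMALISM

We use the Hamiltonian of [1],

$$\mathcal H_{eff}=\mathcal H^{SM}_{eff}+\mathcal H^{VA}_{eff}+\mathcal H^{SP}_{eff}+\mathcal H^{T}_{eff},$$

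with complex coefficients and with the operator $O_7'$ added. We work at lowest order in QED and at fixed dilepton mass squared $s$. For lepton mass $m$, put $\hat m=2m/\sqrt s$ and $\beta=\sqrt{1-\hat m^2}>0$.

In the dilepton rest frame the $z$ axis points along the hadron momentum. The $\ell^-$ moves along the unit vector $\mathbf l$, with polar angle $\theta$. In the Dirac representation,

$$u=\sqrt{E+m}\,(\xi,\;k\,\boldsymbol\sigma\!\cdot\!\mathbf l\,\xi),\qquad v=\sqrt{E+m}\,(-k\,\boldsymbol\sigma\!\cdot\!\mathbf l\,\eta,\;\eta),$$

where $E=\sqrt s/2$ and $k=\beta E/(E+m)$. Each bilinear $\bar u\Gamma v$ is $\sqrt s$ times a $2\times2$ matrix between $\xi^\dagger$ and $\eta$:

$$\begin{aligned}
&1\to-\beta\,\boldsymbol\sigma\!\cdot\!\mathbf l,\qquad \gamma_5\to1,\qquad \gamma^0\to0,\qquad \gamma^0\gamma_5\to\hat m,\\
&\gamma^i\to\sigma^i_\perp+\hat m\,l^i\,\boldsymbol\sigma\!\cdot\!\mathbf l,\qquad \gamma^i\gamma_5\to-i\beta(\mathbf l\times\boldsymbol\sigma)^i,\\
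&\sigma^{0i}\to i(\hat m\sigma_\perp^i+l^i\,\boldsymbol\sigma\!\cdot\!\mathbf l),\qquad \sigma^{ij}\to-\beta\epsilon^{ijk}l^k .
\end{aligned}$$

On a Cartesian vector, the subscript $\perp$ denotes the part orthogonal to $\mathbf l$. The decay amplitude is thus proportional to $\xi^\dagger(a+\mathbf b\cdot\boldsymbol\sigma)\eta$, with

$$a=\beta\,\mathbf l\!\cdot\!\mathbf T'+\mathcal P,\qquad 
\mathbf b=(\mathbf V+\hat m\mathbf T)_\perp+i\beta\,\mathbf l\times\mathbf A+\big[\mathbf l\!\cdot\!(\hat m\mathbf V+\mathbf T)+\beta\mathcal S\big]\mathbf l. \tag{1}$$

The hadronic quantities $\mathbf V,\mathbf A,\mathcal S$ and $\mathbf T,\mathbf T'$ multiply the vector, axial-vector, scalar and tensor lepton currents. The term $\mathcal P$ collects the pseudoscalar coupling and the time component of the axial current. This is a Cartesian form of the known general helicity decomposition [17].

### A. Helicity amplitudes and the $K_1$ decay

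Let $\mathbf u_\pm=\mp(\hat{\mathbf x}\pm i\hat{\mathbf y})/\sqrt2$ and $\mathbf u_0=\hat{\mathbf z}$. The $K_1\to K\pi\pi$ amplitude is $\boldsymbol\varepsilon\cdot\mathbf J$, and parity confines $\mathbf J$ to the decay plane. Invariance under rotations about $z$ gives

$$\mathbf V=\sum_\lambda V_\lambda\,\mathbf u_\lambda(\mathbf u_\lambda^\dagger\mathbf J),\qquad \mathcal S=SJ_z,\qquad\mathcal P=PJ_z, \tag{2}$$

and likewise for $\mathbf A,\mathbf T,\mathbf T'$. Here $\lambda$ is the dilepton spin along $z$. We also write $V_\pm=V_\parallel\pm V_\perp$, and similarly for the other amplitudes.

Let $\mathbf n$ be the normal to the decay plane, with polar angle $\theta_n$. Define the spin-one matrices by $(\boldsymbol\Sigma\cdot\mathbf n)\mathbf v=i\,\mathbf n\times\mathbf v$. Average over rotations about $\mathbf n$ and over any chosen Dalitz region. Up to normalization,

$$\langle\mathbf J\mathbf J^\dagger\rangle=\tfrac12\big[(\boldsymbol\Sigma\cdot\mathbf n)^2+\kappa\,\boldsymbol\Sigma\cdot\mathbf n\big],\qquad|\kappa|\le1. \tag{3}$$

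The analysing power $\kappa$, called $r_1$ in [14], is independent of $s$. We treat it as unknown.

For a unit vector with polar angle $\vartheta$ and azimuth $\psi$, the matrix elements in the basis $\mathbf u_\lambda$ are:

| Element | $\boldsymbol\Sigma\cdot\mathbf n$ | $(\boldsymbol\Sigma\cdot\mathbf n)^2$ |
|---|---|---|
| $\pm\pm$ | $\pm\cos\vartheta$ | $(1+\cos^2\vartheta)/2$ |
| $00$ | $0$ | $\sin^2\vartheta$ |
| $+0$ | $e^{-i\psi}\sin\vartheta/\sqrt2$ | $e^{-i\psi}\sin\vartheta\cos\vartheta/\sqrt2$ |
| $0-$ | $e^{-i\psi}\sin\vartheta/\sqrt2$ | $-e^{-i\psi}\sin\vartheta\cos\vartheta/\sqrt2$ |
| $+-$ | $0$ | $e^{-2i\psi}\sin^2\vartheta/2$ |

### B. Constraints on the amplitudes

We call the interaction *vector-type* if it has no scalar, pseudoscalar or tensor operator. This includes the SM and scenarios S1–S6 of [1]. Then $S=T_\lambda=T'_\lambda=0$.

Photon exchange, including every charm-loop effect, enters only $V_\lambda$. We leave these three complex numbers arbitrary.

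The amplitudes $A_\parallel$, $A_0$ and $P$ come from the matrix element of one local quark current. For a narrow $K_1$, time reversal makes its form factors relatively real. Hence, for any complex $C_{10}$ and $C_{10}'$,

$$\mathrm{Im}(A_\parallel A_0^*)=0,\qquad P=-\hat m\varrho A_0,\quad\varrho\in\mathbb R. \tag{4}$$

Here $\varrho$ is the ratio of the time and $z$ components of the current for a longitudinal $K_1$. As $s\to0$ this current aligns with the $K_1$ momentum, which becomes light-like in our frame, so $\varrho\to1$. We take the sign of $\varrho$ as known. Among the asymmetries, it affects only the sign of $\mathcal A^{NT}_{FB}$ and $\mathcal A^{TN}_{FB}$.

## III. ANALYTICAL CALCULATION OF THE ASYMMETRIES AND THE UNPOLARIZED DISTRIBUTION

For spin directions $\mathbf s_\mp$ of $\ell^\mp$, one has $\xi\xi^\dagger=(1+\mathbf s_-\cdot\boldsymbol\sigma)/2$ and $\eta\eta^\dagger=(1-\mathbf s_+\cdot\boldsymbol\sigma)/2$. The Pauli traces give the unpolarized rate $I=|a|^2+|\mathbf b|^2$. With the same normalization, the $\ell^-$ polarization is $2\,\mathrm{Re}(a\mathbf b^*)+i\,\mathbf b\times\mathbf b^*$, and the spin correlation is

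$$C_{ij}=(|\mathbf b|^2-|a|^2)\delta_{ij}-2\,\mathrm{Re}(b_ib_j^*)-2\epsilon_{ijk}\,\mathrm{Im}(a^*b_k). \tag{5}$$

We use the axes of [1]. For the $\ell^-$ they are $\mathbf e_L=\mathbf l$, $\mathbf e_N\propto\hat{\mathbf z}\times\mathbf l$ and $\mathbf e_T=\mathbf e_N\times\mathbf e_L$. For the $\ell^+$ they are $\eta_j\mathbf e_j$, with $\eta_L=\eta_N=-1$ and $\eta_T=1$.

Integrating over the $K_1$ decay amounts to summing over $\mathbf J=\mathbf u_\lambda$. With $c=\cos\theta$, the asymmetries are

$$\mathcal A^{ij}_{FB}=\frac{\eta_j}{\mathcal N}\sum_\lambda\int_{-1}^1dc\;\mathrm{sgn}(c)\,C_{ij},\qquad\mathcal N=\sum_\lambda\int_{-1}^1dc\;I .$$

Put $U_\lambda=V_\lambda+\hat mT_\lambda$ and $Y_\lambda=\hat mV_\lambda+T_\lambda$. Up to a common phase in each row, Eq. (1) gives:

| | $b_T$ | $b_N$ | $b_L$ | $a$ |
|---|---|---|---|---|
| $\lambda=\pm$ | $\frac{U_\lambda c+\lambda\beta A_\lambda}{\sqrt2}$ | $\frac{i(\lambda U_\lambda+\beta A_\lambda c)}{\sqrt2}$ | $\frac{Y_\lambda\sin\theta}{\sqrt2}$ | $\frac{\beta T'_\lambda\sin\theta}{\sqrt2}$ |
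| $\lambda=0$ | $-U_0\sin\theta$ | $-i\beta A_0\sin\theta$ | $Y_0c+\beta S$ | $\beta T_0'c+P$ |

The signed integral sends $c\to1$ and $c\sin\theta\to2/3$, and removes the even terms. Writing $\{f\}=f_++f_--2f_0$, we obtain

$$\begin{aligned}
\mathcal N\mathcal A^{LL}_{FB}&=2\beta\,\mathrm{Re}\,(Y_0S^*+T_0'P^*-U_+A_+^*+U_-A_-^*),\\
\mathcal N\mathcal A^{TT}_{FB}=-\mathcal N\mathcal A^{NN}_{FB}&=2\beta\,\mathrm{Re}\,(Y_0S^*-T_0'P^*),\\
\mathcal N\mathcal A^{LT}_{FB}&=-\tfrac23\,\mathrm{Re}\{YU^*+\beta^2T'^*A\},\\
\mathcal N\mathcal A^{TL}_{FB}&=\tfrac23\,\mathrm{Re}\{YU^*-\beta^2T'^*A\},\\
\mathcal N\mathcal A^{LN}_{FB}&=\tfrac23\beta\,\mathrm{Im}\{YA^*-T'^*U\},\\
\mathcal N\mathcal A^{NL}_{FB}&=\tfrac23\beta\,\mathrm{Im}\{YA^*+T'^*U\},\\
\mathcal N\mathcal A^{NT}_{FB}=\mathcal N\mathcal A^{TN}_{FB}&=2\,\mathrm{Im}\,(Y_0P^*+\beta^2T_0'^*S).
\end{aligned}\tag{6}$$

These are the asymmetries of [1] in helicity form. Reference [1] quotes the opposite relative sign in the last line; ours follows from Eq. (5) and $\eta_N=-\eta_T$.

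We now derive the unpolarized distribution for $S=T=T'=0$. Define

$$\mathbf R=\mathbf V+\mathbf A,\qquad\mathbf L=\mathbf V-\mathbf A,\qquad\mathbf W=\tfrac12(\mathbf R\mathbf R^\dagger+\mathbf L^*\mathbf L^T).$$

Equation (1) gives

$$|\mathbf b|^2=\beta^2(|\mathbf V_\perp|^2+|\mathbf A_\perp|^2)+2\beta\,\mathrm{Re}[\mathbf V^\dagger(\boldsymbol\Sigma\cdot\mathbf l)\mathbf A]+\hat m^2|\mathbf V|^2 .$$

Since $\boldsymbol\Sigma^*=-\boldsymbol\Sigma$ in Cartesian components, this becomes

$$I=\beta^2\,\mathrm{tr}[\mathbf W(\boldsymbol\Sigma\cdot\mathbf l)^2]+\beta\,\mathrm{tr}[\mathbf W\,\boldsymbol\Sigma\cdot\mathbf l]+\hat m^2|\mathbf V|^2+|\mathcal P|^2. \tag{7}$$

For a single $K_1$, introduce the triples $R_\lambda=V_\lambda+A_\lambda$, $L_\lambda=V_\lambda-A_\lambda$ and $\tilde L_\lambda=L^*_{-\lambda}$. Form the $3\times2$ matrix $\Phi=(R,\tilde L)/\sqrt2$, and set

$$W=\Phi\Phi^\dagger,\qquad Z=\kappa\,\Phi\sigma_3\Phi^\dagger. \tag{8}$$

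The rows of $\Phi$ are essentially the two-component vectors of [6,7]. The matrix $Z$ has no counterpart in $K^*\to K\pi$.

Complex conjugation reverses $\kappa$ in Eq. (3). Therefore

$$2\langle\mathbf W\rangle_{\lambda\lambda'}=W_{\lambda\lambda'}[(\boldsymbol\Sigma\cdot\mathbf n)^2]_{\lambda\lambda'}+Z_{\lambda\lambda'}(\boldsymbol\Sigma\cdot\mathbf n)_{\lambda\lambda'} .$$

Let $c_n=\cos\theta_n$, and let $\phi$ be the azimuth of $\mathbf l$ relative to $\mathbf n$. Then

$$\begin{aligned}
2I={}&\sum_\pm\Big[\tfrac{1+c_n^2}{2}W_{\pm\pm}\pm c_nZ_{\pm\pm}\Big]\Big[\beta^2\tfrac{1+c^2}{2}\pm\beta c\Big]\\
&+\beta^2\sin^2\theta_n\sin^2\theta\,\big[W_{00}+\tfrac12\mathrm{Re}(e^{2i\phi}W_{+-})\big]\\
&+\beta\sin\theta_n\sin\theta\;\mathrm{Re}\Big(e^{i\phi}\big[(1+\beta c)(Z_{+0}+c_nW_{+0})+(1-\beta c)(Z_{0-}-c_nW_{0-})\big]\Big)\\
&+\hat m^2\Big[\tfrac{1+c_n^2}{2}v_1+c_nv_2\Big]+v_0\sin^2\theta_n ,
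\end{aligned}\tag{9}$$

where

$$v_1=|V_+|^2+|V_-|^2,\qquad v_2=\kappa(|V_+|^2-|V_-|^2),\qquad v_0=\hat m^2|V_0|^2+|P|^2 .$$

The eighteen angular functions in Eq. (9) are linearly independent. The data therefore give all of $W$ and the entries $Z_{\pm\pm},Z_{+0},Z_{0-}$. For $m\neq0$ they also give $v_0,v_1,v_2$. The entries $Z_{+-}$ and $Z_{00}$ do not appear.

The distribution has one discrete symmetry that will recur, which we call *conjugation*:

$$V_\lambda\to V^*_{-\lambda},\qquad A_\lambda\to-A^*_{-\lambda},\qquad P\to-P^*,\qquad\kappa\to-\kappa. \tag{10}$$

It exchanges $R$ and $\tilde L$ and preserves Eq. (4). Together with $\mathbf J\to\mathbf J^*$, it sends $(a,\mathbf b)$ to $(-a^*,\mathbf b^*)$. It therefore reverses the single-lepton polarization but **leaves every $C_{ij}$ unchanged**.

## IV. RESULTS AND DISCUSSION

### A. Vector-type interactions only

Let $W_\perp,Z_\perp$ be the $2\times2$ blocks with $\lambda,\lambda'=\pm$, and let $\Phi_\perp$ consist of the corresponding rows of $\Phi$. Note that

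$$\det W_\perp=\tfrac14|R_+L_+^*-R_-L_-^*|^2 .$$

**Result 1.** *Suppose that $\kappa\ne0$, $\det W_\perp>0$ and $W_{00}>0$. Then Eq. (9) determines $|\kappa|$. Up to conjugation, it determines each of the triples $R$ and $L$ up to a phase.*

*Explicitly, let $y=W_\perp^{-1}(W_{+0},W_{-0})^T$. The missing entry $Z_{+-}$ follows from*

$$Z_{+0}=Z_{++}y_++Z_{+-}y_-,\qquad Z_{0-}^*=Z_{+-}^*y_++Z_{--}y_- , \tag{11}$$

*and then*

$$\kappa^2=\frac{|Z_{+-}|^2-Z_{++}Z_{--}}{W_{++}W_{--}-|W_{+-}|^2},\qquad RR^\dagger=W+\frac Z\kappa,\qquad\tilde L\tilde L^\dagger=W-\frac Z\kappa, \tag{12}$$

*with $Z_{00}=y^\dagger Z_\perp y$.*

*Proof.* The matrix $\Phi_\perp$ is invertible, so the middle row of $\Phi$ is $\Phi_0=y^\dagger\Phi_\perp$ for a unique $y$. Then $(W_{+0},W_{-0})^T=\Phi_\perp\Phi_0^\dagger=W_\perp y$, which identifies $y$ with the stated vector.

In the same way, $(Z_{+0},Z_{-0})^T=Z_\perp y$ and $Z_{00}=y^\dagger Z_\perp y$. The first of these relations is Eq. (11). Since $W_{00}=y^\dagger W_\perp y>0$, we have $y\ne0$, so at least one of the equations (11) fixes $Z_{+-}$.

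Equation (8) gives $\det Z_\perp=-\kappa^2\det W_\perp$, and also the last two formulas in (12). Changing the sign of $\kappa$ exchanges $R$ and $\tilde L$.

Any other amplitudes with the same distribution have the same $W$ and the same measured entries of $Z$. They therefore obey the same formulas. ∎

The last step is the simultaneous diagonalization familiar from tensor decompositions [18]. Result 1 removes the two chirality-mixing symmetries of [6], and it uses neither the mass terms nor Eq. (4).

It already gives the longitudinal $\ell^-$ polarization. From Sec. III,

$$P_L=\frac{8\beta}{3\mathcal N}\sum_\lambda\mathrm{Re}(V_\lambda A_\lambda^*)=\frac{4\beta}{3\mathcal N}\,\frac{\mathrm{tr}\,Z}{\kappa},$$

so $P_L$ is known up to the single, $s$-independent sign of $\kappa$.

The transverse asymmetries also need the relative phase of $R$ and $L$. Define

$$g_\pm=R_\pm L_\pm^*,\qquad g_3=-i(R_\parallel L_0^*-R_0L_\parallel^*).$$

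**Result 2.** *Let the interaction be vector-type, with $m\ne0$ and $A_0\ne0$, and assume the conditions of Result 1. Suppose that $g_+,g_-,g_3$ do not lie on one line through the origin of the complex plane. Then the unpolarized distribution determines $V_\lambda,A_\lambda,P$ up to a common phase and conjugation. Consequently it determines every spin correlation $C_{ij}(\theta)$ and all nine asymmetries.*

*If the terms $v_0,v_1,v_2$ are not used and $g_3\ne0$, at most two solutions for $(V,A)$ remain, up to the same equivalence.*

*Proof.* Fix the sign of $\kappa$ by conjugation, and let $R^\circ,L^\circ$ be any triples obtained from Eq. (12). Up to a common phase, $R=e^{i\chi}R^\circ$ and $L=L^\circ$. Thus $g_k=e^{i\chi}g_k^\circ$, and the hypothesis on the $g_k$ can be checked on the data.

The coefficients $v_1,v_2$ give $|V_\pm|^2$. Using $V=(R+L)/2$, $A=(R-L)/2$ and Eq. (4), we find

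$$\begin{aligned}
2\,\mathrm{Re}(e^{i\chi}g^\circ_\pm)&=4|V_\pm|^2-|R^\circ_\pm|^2-|L^\circ_\pm|^2,\\
\mathrm{Re}(e^{i\chi}g_3^\circ)&=\mathrm{Im}(R^\circ_\parallel R_0^{\circ*}+L^\circ_\parallel L_0^{\circ*}).
\end{aligned}\tag{13}$$

These are three linear equations for $(\cos\chi,\sin\chi)$ with known right-hand sides. By hypothesis two of them are independent, so $\chi$ is unique.

Next, $v_0$ gives $|P|$, and Eq. (4) gives the phase of $P$. The correlations follow from Eq. (5), and they are invariant under a common phase and under conjugation.

Finally, if $g_3\neq0$, the last equation in (13) describes a line. A line meets the unit circle at most twice. ∎

The hypotheses do not require strong phases in the $B$ decay. Put $r_a=V_a/A_a$ for $a=0,\parallel,\perp$. For real amplitudes, $g_\pm$ are real, and they are not both zero when $\det W_\perp>0$. Meanwhile

$$g_3=2iA_\parallel A_0\,(r_\parallel-r_0)$$

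is imaginary. The condition on the $g_k$ is then just $A_\parallel A_0(r_\parallel-r_0)\neq0$.

In the SM the photon pole supplies this difference. The leading large-recoil expressions, which have the same form as for the $K^*$ [7], give

$$r_\parallel-r_0\simeq\frac{2m_bC_7}{C_{10}}\Big(\frac{m_B}{s}-\frac1{m_B}\Big).$$

With the inputs of [1], this is about $0.9$ at $s=3\ \mathrm{GeV}^2$. The estimate is only an illustration and is not used in the proof.

Result 2 also measures the ratios $r_a$ themselves. Without right-handed currents, $r_a$ is the helicity-dependent $C_9^{eff}$, including dipole and nonlocal terms, divided by $C_{10}$. Conjugation sends $r_a\to-r_a^*$. Hence $\mathrm{Im}\,r_a$ is determined at each $s$, and the real parts are determined up to one overall sign.

**The role of $\kappa$.** Suppose that $\kappa=0$ and that the $O(\hat m^2)$ terms are dropped, so that only $W$ is measured. For real amplitudes, rotate the pairs $(V_0,A_0)$, $(V_\parallel,A_\parallel)$ and $(A_\perp,V_\perp)$ by a common angle.

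This is a rotation between the columns $R+\tilde L$ and $R-\tilde L$, so it preserves $W$. It also keeps the amplitudes real, as allowed by Eq. (4). However, it changes $\{|V|^2\}$ at the rate

$$4(V_\parallel A_\parallel-V_\perp A_\perp-V_0A_0).$$

Since $\mathcal N\mathcal A^{TL}_{FB}=\frac23\hat m\{|V|^2\}$, even the leading term of this asymmetry is then undetermined.

**The size of $\kappa$.** Its Dalitz average is small. The LHCb up-down asymmetry [19] corresponds to $|\kappa|\simeq0.09$ for a single $K_1$ and a fully polarized photon [16]. BESIII finds $0.01\pm0.11$ [20].

Amplitude models give much larger local values [16]. Our derivation allows any Dalitz region and either orientation of $\mathbf n$ at each point, so the local contributions can be made to add.

Result 1 also applies on the $J/\psi$ peak, where $A_\lambda$ is negligible. There it reduces to

$$\kappa^2=\frac{Z_{++}^2}{W_{++}^2-|W_{+-}|^2}.$$

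This is a Dalitz-integrated counterpart of the pointwise calibration of [12].

### B. Scalar and pseudoscalar interactions present

A pseudoscalar coupling changes only $P$. The determination of $V$, $A$ and $|P|$ is unaffected, and so are seven of the asymmetries. The phase of $P$ is now free. Thus $\mathcal A^{NT}_{FB}=\mathcal A^{TN}_{FB}$ takes exactly the values of modulus at most $2\hat m|V_0P|/\mathcal N$.

A scalar coupling adds to $2I$ the terms

$$\sin^2\theta_n\big[\beta^2|S|^2+2\hat m\beta c\,\mathrm{Re}(V_0S^*)\big]+\hat m\beta\sin\theta_n\sin\theta\;\mathrm{Re}\big(e^{i\phi}[(\kappa-c_n)SV_-^*-(\kappa+c_n)V_+S^*]\big). \tag{14}$$

For $m=0$ they do not affect Result 1. For $m\neq0$ we use the matrix $H=VV^\dagger+AA^\dagger$.

**Result 3.** *Suppose that tensor operators are absent, $m\neq0$, and $\kappa\ne0$ is known. Then $\mathcal A^{LL}_{FB}$, $\mathcal A^{NN}_{FB}$ and $\mathcal A^{TT}_{FB}$ are determined. If $H_{+-}\ne0$ and $V_+A_-\ne V_-A_+$, the asymmetries $LT,TL,LN,NL$ are determined up to one twofold ambiguity.*

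*Proof.* The coefficient of $c\sin^2\theta_n$ gives $\mathrm{Re}(V_0S^*)$. The terms (14) leave the first line of Eq. (9) and $v_1,v_2$ unchanged, so $\mathrm{Re}(V_\pm A_\pm^*)$ and $|V_\pm|$ are known. By Eq. (6), this fixes the first three asymmetries.

The part of $I$ quadratic in $\mathbf l$ is $-\beta^2\langle|\mathbf l\cdot\mathbf V|^2+|\mathbf l\cdot\mathbf A|^2\rangle$. It is independent of $S$, and for known $\kappa\neq0$ it gives all of $H$. We therefore know $|A_\pm|$, and we know $h_\pm=\mathrm{Im}(V_\pm A_\pm^*)$ up to signs. The identity

$$|H_{+-}|^2=|V_+V_-|^2+|A_+A_-|^2+2\,\mathrm{Re}(V_+A_+^*)\,\mathrm{Re}(V_-A_-^*)+2h_+h_-$$

leaves at most two choices of these signs.

For each choice, the pairs $(V_\pm,A_\pm)$ are known up to phases, and $H_{+-}$ fixes their relative phase. The pairs are linearly independent, so the two linear equations given by $H_{\pm0}$ fix $(V_0,A_0)$. Equation (6) completes the proof. ∎

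### C. Tensor interactions present

**Result 4.** *For the most general Hamiltonian and any lepton mass, $\mathcal A^{LL}_{FB}$ is an average over unpolarized events:*

$$\mathcal A^{LL}_{FB}=\big\langle\mathrm{sgn}(\cos\theta)\,(3-10\cos^2\theta_n)\big\rangle. \tag{15}$$

*For $m=0$, each of the other eight asymmetries is undetermined by the unpolarized distribution whenever it is nonzero.*

*Proof.* By the table in Sec. III, the unpolarized forward-backward numerator has two parts. The $\lambda=0$ part is $2\beta\,\mathrm{Re}(Y_0S^*+T_0'P^*)$. The $\lambda=\pm$ part is $2\beta\,\mathrm{Re}(U_+A_+^*-U_-A_-^*)$. By Eq. (6), $\mathcal N\mathcal A^{LL}_{FB}$ is their difference.

Integration over $\phi$ removes the interference between helicities. Equation (3) then gives $\langle c_n^2\rangle=1/5$ for $\lambda=0$ and $2/5$ for $\lambda=\pm$. The weight $3-10c_n^2$ averages to $+1$ and $-1$ respectively, which proves Eq. (15).

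For $m=0$, the list of bilinears shows that scalar and tensor operators of one lepton chirality contribute only to $a+b_L$. Those of the other chirality contribute only to $a-b_L$. Vector-type operators contribute to neither.

Reversing all scalar and tensor coefficients sends $(a,b_L)\to-(a,b_L)$, which reverses the asymmetries $LT,TL,LN,NL$. Reversing only those that contribute to $a-b_L$ exchanges $a$ and $b_L$, which reverses $NN,TT,NT,TN$. Both operations preserve $I$ at every point of phase space. ∎

Thus a direct spin measurement does add information in the tensor scenarios S7–S9 of [1].

### D. Overlap of $K_1(1270)$, $K_1(1400)$ and other partial waves

We return to $S=T=T'=0$ and drop the single-resonance assumption. Fix $s$ and the $K\pi\pi$ mass. Let $\zeta$ be the Dalitz point and $g$ the rotation that orients the $K\pi\pi$ system.

Equation (7) still holds, and now $\mathbf W=\Phi\Phi^\dagger$ with $\Phi(\zeta,g)=(\mathbf R,\mathbf L^*)/\sqrt2$. Row $\lambda$ of $\Phi$ is a combination of Wigner functions $D^j_{\lambda\sigma}(g)$, where $\sigma$ is the spin along $\mathbf n$. We make two assumptions about the hadronic system.

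1. All partial waves, including those of $\mathcal P$, have $j\le J$ for some fixed $J\geq1$.
2. The $1^+$ wave ($j=1$, $\sigma=\pm$) arises from two production vertices:

$$R_{\lambda\sigma}(\zeta)=\sum_{i=1}^2R^i_\lambda J_{i\sigma}(\zeta),\qquad L_{\lambda\sigma}(\zeta)=\sum_{i=1}^2L^i_\lambda J_{i\sigma}(\zeta). \tag{16}$$

The index $i$ may label $K_{1A}$ and $K_{1B}$. The unknown functions $J_{i\sigma}$ absorb the mixing, the line shapes and the decay dynamics. All other waves are arbitrary functions of $\zeta$. Define the Hermitian matrix

$$K_{ik}(\zeta)=J_{i+}J_{k+}^*-J_{i-}J_{k-}^* .$$

We need some standard algebra. Lift $g$ to $\begin{pmatrix}z_1&z_2\\z_3&z_4\end{pmatrix}\in SU(2)$. Finite sums of Wigner functions form the ring

$$\mathcal O=\mathbb C[z_1,z_2,z_3,z_4]/(z_1z_4-z_2z_3-1).$$

It has the following properties.

- Each $z_i$ is prime, and $\mathcal O$ has unique factorization. The latter follows from Nagata's criterion, since $\mathcal O[1/z_1]=\mathbb C[z_1^{\pm1},z_2,z_3]$.
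- The highest spin in $f$, written $\deg f$, is additive under products. Indeed, leading terms multiply in the integral domain $\mathbb C[z]/(z_1z_4-z_2z_3)$.
- Functions of helicity $\lambda$ and spin at most $J$ are the forms of degree $J+\lambda$ in $(z_1,z_2)$ and $J-\lambda$ in $(z_3,z_4)$.

Let $\Omega$ be the set of Dalitz points at which $\det K\ne0$ and the following condition holds:

**(F)** The three $2\times2$ minors of $\Phi$ have no common factor in $\mathcal O$, and at least one of them has degree $2J$.

**Result 5.** *Suppose that the matrices $K(\zeta)$, $\zeta\in\Omega$, span the Hermitian $2\times2$ matrices. Suppose also that $\mathrm{span}(R^1,R^2)$ and $\mathrm{span}(\tilde L^1,\tilde L^2)$ are distinct planes in $\mathbb C^3$.*

*(a) Among all amplitudes obeying assumptions 1 and 2, the unpolarized distribution determines $\mathbf R$ and $\mathbf L$ on $\Omega$, in every partial wave. The only freedom is two phases at each $\zeta$ and one overall exchange $\mathbf R\leftrightarrow\mathbf L^*$.*

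*(b) If $m\ne0$, it also fixes the relative phase at $\zeta$, unless the amplitudes at $\zeta$ lie in a set of measure zero. All asymmetries except possibly $NT$ and $TN$ are then determined at $\zeta$.*

*Proof.* Let primed quantities describe another solution.

*Step 1: the matrix $\mathbf W$.* By Eq. (7), the dependence on $\mathbf l$ fixes $\mathbf W$ up to a multiple of the identity. Both $\mathbf W$ and $\mathbf W'$ are positive semidefinite with smallest eigenvalue zero, so they are equal. Hence $\Phi'=\Phi Q(\zeta,g)$ with $Q$ unitary, wherever $\Phi$ has rank two.

*Step 2: $Q$ is independent of $g$.* Fix $\zeta\in\Omega$. Let $\Phi_k$ be the three $2\times2$ submatrices of $\Phi$, with determinants $d_k$. Cramer's rule gives

$$d_kQ=\mathrm{adj}(\Phi_k)\,\Phi_k'\equiv N_k .$$

The entries of $N_k$ lie in $\mathcal O$ and have degree at most $2J$. The relations $d_jN_k=d_kN_j$ hold on an open subset of $SU(2)$, and hence in $\mathcal O$.

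The $d_k$ have no common factor, so unique factorization shows that the entries of $Q$ lie in $\mathcal O$. Choose $k$ with $\deg d_k=2J$. Additivity of the degree then forces these entries to be constant in $g$.

*Step 3: $Q$ is diagonal or antidiagonal.* Since $Q$ is independent of $g$, we may project onto the $1^+$ wave. Up to the factor $1/\sqrt2$ and an irrelevant sign, the two columns are

$$\sum_iR^i_\lambda J_{i\sigma}\qquad\text{and}\qquad\sum_i\tilde L^i_\lambda J^*_{i,-\sigma}.$$

Contract the index $\lambda$ with a vector $w\in\mathbb C^3$. The resulting $2\times2$ matrix has determinant

$$\Delta(w,\zeta)=\sum_{i,k}(w^\dagger R^i)\,K_{ik}(\zeta)\,(w^\dagger\tilde L^k).$$

Multiplication by $Q$ changes $\Delta$ only by a phase, so both solutions have the same zeros. By the spanning hypothesis, $\Delta(w,\zeta)$ vanishes for all $\zeta\in\Omega$ exactly when $w$ is orthogonal to both $R^i$ or to both $\tilde L^i$.

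Choose $w\ne0$ orthogonal to $R'^1$ and $R'^2$. Then $\Delta'(w,\zeta)=0$ throughout $\Omega$, so one of these two alternatives holds.

Suppose that $w$ is orthogonal to both $R^i$. Contracting the first column of $\Phi'=\Phi Q$ with $w$ gives

$$Q_{21}(\zeta)\sum_i(w^\dagger\tilde L^i)\,J^*_{i,-\sigma}(\zeta)=0,\qquad\sigma=\pm .$$

The planes are distinct, so the numbers $w^\dagger\tilde L^i$ are not both zero. The matrix $(J_{i\sigma})$ is invertible, because $\det K=-|\det(J_{i\sigma})|^2\neq0$. Therefore $Q_{21}=0$ on all of $\Omega$.

In the other alternative, the same argument gives $Q_{11}=0$ on all of $\Omega$. This proves (a).

*Step 4: the relative phase.* After conjugation and a common rephasing, $\mathbf R'=e^{i\chi}\mathbf R$ and $\mathbf L'=\mathbf L$. Put $G=\mathbf L^\dagger\mathbf R$. The remaining terms in Eq. (7) require

$$\tfrac12\hat m^2\,\mathrm{Re}\big[(e^{i\chi}-1)G\big]=|\mathcal P|^2-|\mathcal P'|^2. \tag{17}$$

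The function $G$ has helicity zero and spin at most $2J$. It lies in a space of real dimension $2d$, where $d=(2J+1)^2$.

Fix $\mathcal P$. The pairs $(\chi,\mathcal P')$, with $\mathcal P'$ taken modulo its phase, depend on $2(J+1)^2$ real parameters. For $e^{i\chi}\ne1$, each pair imposes $d$ independent real linear conditions on $G$. The functions $G$ that admit such a second solution therefore form a set of dimension at most $d+2(J+1)^2$. This is less than $2d$ for every $J\ge1$.

It remains to show that the polynomial map $(\mathbf R,\mathbf L^*)\mapsto G$ is a submersion almost everywhere. It suffices to find one point where its differential is onto. Writing the components of $\mathbf L^*$ as $\tilde L_\lambda$, we have $G=\sum_\lambda(-1)^\lambda\tilde L_{-\lambda}R_\lambda$. Take

$$R_0=z_1^Jz_3^J,\qquad\tilde L_0=z_2^Jz_4^J,\qquad R_+=z_1^{J+1}z_4^{J-1},\qquad\tilde L_+=z_2^{J+1}z_3^{J-1}.$$

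Every monomial of bidegree $(2J,2J)$ is divisible by one of these four, so the differential is onto at this point. The exceptional amplitudes thus have measure zero.

Finally, integration over $g$ makes the channels $(j,\sigma)$ orthogonal, and each contributes to Eq. (6) as a single $K_1$ does. Apart from the measured normalization, only $NT$ and $TN$ involve $\mathcal P$. This proves (b). ∎

**Condition (F) is generic.** It fails exactly when the minors have the form $d_k=p\,n_k$, with $\deg p\le e$ and $\deg n_k\le2J-e$ for some $e>0$. For each $e$ this is a closed algebraic condition, since the image of a product of projective spaces under a morphism is closed.

One example therefore suffices. Take

$$R_+=z_1^{J+1}z_3^{J-1},\qquad\tilde L_-=z_2^{J-1}z_4^{J+1},\qquad R_0=\tilde L_0=1,\qquad R_-=\tilde L_+=0 .$$

The minors are $R_+$, $\tilde L_-$ and $R_+\tilde L_-$, which satisfy (F).

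For a pure $1^+$ system, take instead $R_+=z_1^2$, $R_0=z_2z_4$, $\tilde L_0=z_1z_3$ and $\tilde L_-=z_4^2$. The minors are $z_1^3z_3$, $z_2z_4^3$ and $z_1^2z_4^2$, which again satisfy (F).

The spanning condition on $K(\zeta)$ is a property of the $K_1$ decays, and we have not verified it. It can be tested in the data, because the zeros of $\Delta$ are measurable.

## V. CONCLUSION

For vector-type interactions, the unpolarized decay $B\to K_1(\to K\pi\pi)\ell^+\ell^-$ contains all the spin correlations of the lepton pair. Equations (11)–(13) recover the amplitudes from its angular coefficients, and Eq. (6) then gives the nine asymmetries of [1]. The form factor values, $\theta_K$ and the charm loop are not needed, and $|\kappa|$ is obtained from the same data. The inversion also gives the complex ratios $V_a/A_a$, which the symmetries of $B\to K^*\ell^+\ell^-$ hide unless further input is supplied.

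Scalar couplings restrict the method as shown in Table I. With tensor couplings and massless leptons, only $\mathcal A^{LL}_{FB}$ survives. For two overlapping $K_1$ states accompanied by other partial waves, seven asymmetries are generically determined without an isobar model.

These are exact statements about the distribution at fixed $s$ and at lowest order in QED. We have made no sensitivity study. The inversion is nonlinear, so it requires narrow bins or an unbinned fit. The terms that separate the chiralities scale with $\kappa$. For muons, the terms that remove the last twofold ambiguity scale with $4m^2/s$. The number of events required remains to be established by a detector-level analysis.

## References

[1] F. Munir, S. Ishaq and I. Ahmed, arXiv:1511.07075.

[2] W. Bensalem, D. London, N. Sinha and R. Sinha, Phys. Rev. D **67**, 034007 (2003).

[3] T. M. Aliev, V. Bashiry and M. Savci, JHEP **05**, 037 (2004).

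[4] V. Bashiry, JHEP **06**, 062 (2009); S. Ishaq, F. Munir and I. Ahmed, JHEP **07**, 006 (2013).

[5] D. Das, V. Parekh, R. Sain and D. Shameer, arXiv:2610.27015.

[6] U. Egede, T. Hurth, J. Matias, M. Ramon and W. Reece, arXiv:1005.0571.

[7] J. Matias, F. Mescia, M. Ramon and J. Virto, arXiv:1202.4266.

[8] U. Egede, M. Patel and K. A. Petridis, arXiv:1504.00574; R. Aaij *et al.* (LHCb), arXiv:2608.12215.

[9] P. Böer, T. Feldmann and D. van Dyk, arXiv:1410.2115.

[10] S. M. Berman and M. Jacob, Phys. Rev. **139**, B1023 (1965).

[11] M. Gronau, Y. Grossman, D. Pirjol and A. Ryd, Phys. Rev. Lett. **88**, 051802 (2002).

[12] E. Kou, A. Le Yaouanc and A. Tayduganov, Phys. Lett. B **763**, 66 (2016).

[13] W. Wang, F.-S. Yu and Z.-X. Zhao, Phys. Rev. Lett. **125**, 051802 (2020).

[14] R.-H. Li, C.-D. Lü and W. Wang, arXiv:0902.3291.

[15] F. M. Bhutta *et al.*, arXiv:2410.20633.

[16] Y. Zeng and H. Ma, arXiv:2611.03035.

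[17] C. Bobeth, G. Hiller and D. van Dyk, arXiv:1212.2321; J. Gratrex, M. Hopfer and R. Zwicky, arXiv:1506.03970.

[18] S. E. Leurgans, R. T. Ross and R. B. Abel, SIAM J. Matrix Anal. Appl. **14**, 1064 (1993).

[19] R. Aaij *et al.* (LHCb), Phys. Rev. Lett. **112**, 161801 (2014).

[20] M. Ablikim *et al.* (BESIII), Phys. Rev. Lett. **135**, 091801 (2025).
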